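\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\wb{\mathbf{w}}
\def\kb{\mathbf{k}}
\def\nb{\mathbf{n}}
\def\eb{\mathbf{e}}
\def\db{\mathbf{d}}
\def\BB{\mathbf{B}}
\def\BH{\mathbf{H}}
\def\BZ{\mathbf{Z}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Uniqueness and Non-uniqueness of Weak Solutions to the Navier--Stokes--Darcy--Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}
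\maketitle

\begin{abstract}
\noindent
We consider the Navier--Stokes--Darcy--Boussinesq system with temperature dependent viscosity and thermal diffusivity, under the Lions and Beavers--Joseph--Saffman--Jones interface conditions. In two dimensions, we prove that the weak solution is unique for every square integrable initial velocity, provided that the initial temperature has bounded mean oscillation. This is sharp on the Lebesgue and Sobolev scales: for a class of smooth viscosity laws, we construct initial data, with temperature in $L^p\cap H^s$ for all $p<\infty$ and $s<1$, that generate a continuum of weak solutions without external forcing. In three dimensions, we prove weak-strong uniqueness for bounded initial temperatures under conditions on the velocity alone.
\end{abstract}

\section{Introduction}

Convection in a fluid lying over a saturated porous medium is described by coupling the Navier--Stokes equations, Darcy's law and the heat equation across an interface \cite{MMW}. Global weak solutions of this model were constructed by Wang and Wu \cite{WW}. The present paper is concerned with their uniqueness.

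We use the geometric setting of \cite{WW}. A bounded domain $\Omega\subset\R^d$, $d=2,3$, of class $C^{2,1}$ is divided into two Lipschitz regions, the free-flow region $\Omega_f$ and the porous matrix $\Omega_m$. Their interface is $\Gamma_i$, with unit normal $\nb_i$ pointing into $\Omega_m$ and orthonormal tangent vectors $\boldsymbol\tau_j$. We put $\Gamma_f=\partial\Omega_f\setminus\Gamma_i$ and $\Gamma_m=\partial\Omega_m\setminus\Gamma_i$. Both $\Gamma_i$ and $\Gamma_m$ have positive measure, and for $d=3$ the three surfaces have Lipschitz boundaries. Subscripts $f,m$ denote restrictions to the two regions.

\textbf{Governing PDE system}. The velocity $\ub$ and the temperature $\theta$ satisfy
\begin{align}
&\partial_t\ub_f+(\ub_f\cdot\nabla)\ub_f=\dv\mathbb T+\theta\kb,\quad \dv\ub_f=0, &&\text{in }\Omega_f\times(0,T),\label{sys1}\\
&\varpi\partial_t\ub_m+\nu(\theta)\kappa^{-1}\ub_m=-\nabla P_m+\theta\kb,\quad \dv\ub_m=0, &&\text{in }\Omega_m\times(0,T),\\
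&\partial_t\theta+\ub\cdot\nabla\theta=\dv(\lambda(\theta)\nabla\theta), &&\text{in }\Omega\times(0,T).\label{heat}
\end{align}
Here $\mathbb T=2\nu(\theta)\D\ub_f-P_f\mathbb I$, $\D$ is the symmetric gradient, $\kb$ is the upward unit vector, $\kappa$ is the permeability and $\varpi\ge0$. The diffusivity $\lambda$ equals $\lambda_f$ in $\Omega_f$ and $\lambda_m$ in $\Omega_m$. Equation \eqref{heat} includes the continuity of the temperature and of the heat flux across $\Gamma_i$.

\textbf{Initial and boundary conditions}. We prescribe $(\ub,\theta)|_{t=0}=(\ub_0,\theta_0)$, where $\ub_{0m}$ is irrelevant if $\varpi=0$, and
\begin{equation}
\ub_f=\mathbf 0\ \text{ on }\Gamma_f,\qquad \ub_m\cdot\nb=0\ \text{ on }\Gamma_m,\qquad \theta=0\ \text{ on }\partial\Omega.
\end{equation}

\textbf{Interface conditions on $\Gamma_i$}. Mass conservation, the Lions condition and the Beavers--Joseph--Saffman--Jones condition, with a constant $\alpha>0$, read
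\begin{equation}\label{sys2}
\begin{gathered}
\ub_f\cdot\nb_i=\ub_m\cdot\nb_i,\qquad -\nb_i\cdot\mathbb T\nb_i+\tfrac12|\ub_f|^2=P_m,\\
-\boldsymbol\tau_j\cdot\mathbb T\nb_i=\alpha\nu(\theta)(d\kappa)^{-1/2}\,\ub_f\cdot\boldsymbol\tau_j .
\end{gathered}
\end{equation}

For the isothermal problem we refer to \cite{CGR,CR}, and for convection in layered porous media to \cite{CNW}. The closest result to ours is \cite[Theorem 2.2]{WW}. It gives uniqueness for \eqref{sys1}--\eqref{sys2}, in either dimension, if one of the solutions satisfies
\begin{equation}\label{old}
\bar\ub_f\in L^4(0,T;W^{1,6}),\qquad \bar\ub_m\in L^4(0,T;L^6),\qquad \bar\theta\in L^8(0,T;W^{1,4}).
\end{equation}
The existence of strong solutions is left open there, and some extra regularity is required even for $d=2$ and constant coefficients. For a single fluid with temperature dependent coefficients, strong solutions are studied in \cite{LB,SZ,WZ}. He and Liao \cite{HL} proved uniqueness of weak solutions on $\R^2$ for $\ub_0\in L^2$, $\theta_0\in H^1$ and $C^2$ coefficients, and remarked that no uniqueness result is expected for $\theta_0\in H^s$, $s<1$.

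This paper has three aims. First, for $d=2$ we remove all of \eqref{old} when $\theta_0$ has bounded mean oscillation (Theorem \ref{T1}). This covers $\theta_0\in H^1_0$ as well as all bounded temperatures, however discontinuous. The main step is that the temperature depends on the velocity in a Lipschitz way from $L^\infty_tL^2_x$ to $L^\infty_{t,x}$. The linearized heat equation has a coefficient of size $t^{-1/2}$, so Gronwall's lemma does not apply at $t=0$. We use a weighted $L^1$ estimate and a local maximum estimate instead. Second, the same method gives a weak-strong uniqueness theorem for $d=3$ without any regularity assumption on $\bar\theta$ (Theorem \ref{T2}).

Third, we show that two-dimensional weak solutions with general $L^2$ data are not unique (Theorem \ref{T3}). A small temperature dipole changes the viscosity, which perturbs the flow. The perturbed flow displaces a distant hot spot and so creates a dipole on a larger scale. We let this process start from arbitrarily small scales. The idea of obtaining non-uniqueness from an inverse cascade through lacunary scales is due to Coiculescu and Palasek \cite{CP}, who used the quadratic term of the Navier--Stokes equations and data in $\mathrm{BMO}^{-1}$. The mechanism here is different and stays in the energy class.

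Section 2 contains the definitions and the main results. Section 3 treats the temperature equation. Uniqueness is proved in Section 4 and non-uniqueness in Section 5.

\section{Main Results}

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the $L^p$ norm in space and $(\cdot,\cdot)$ for the $L^2$ inner product. Functions on $\Omega$ are extended by zero. In particular, $\theta_0\in\mathrm{BMO}$ means that the zero extension belongs to $\mathrm{BMO}(\R^d)$. Let $\BH$ be the closure in $L^2(\Omega)^d$ of the solenoidal test fields, and let
\[
\BZ=\{\ub\in\BH:\ \ub_f\in H^1(\Omega_f)^d,\ \ub_f|_{\Gamma_f}=\mathbf0\},\qquad \|\ub\|_\BZ^2=\|\ub_f\|_{H^1}^2+\|\ub_m\|_2^2 .
\]
Our assumptions on the coefficients are those of \cite{WW}.
\begin{itemize}
\item[(A1)] $\nu\in C^1(\R)$ lies between two positive constants, and $\nu'$ is bounded.
\item[(A2)] The same holds for $\lambda_f$ and $\lambda_m$.
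\item[(A3)] $\kappa$ is measurable and lies between two positive constants, on $\Omega_m$ and on $\Gamma_i$.
\end{itemize}
Define
\begin{align*}
\fm(\ub,\vb)&=(\ub_f,\vb_f)+\varpi(\ub_m,\vb_m),\\
\fa_\theta(\ub,\vb)&=2(\nu(\theta)\D\ub_f,\D\vb_f)+(\nu(\theta)\kappa^{-1}\ub_m,\vb_m)\\
&\qquad+\sum_j\int_{\Gamma_i}\frac{\alpha\nu(\theta)}{\sqrt{d\kappa}}(\ub_f\cdot\boldsymbol\tau_j)(\vb_f\cdot\boldsymbol\tau_j)\,dS,\\
\fb(\ub,\mathbf z,\vb)&=\int_{\Omega_f}\big[(\mathbf z\cdot\nabla)\ub\cdot\vb-(\vb\cdot\nabla)\ub\cdot\mathbf z\big]dx .
\end{align*}
By \cite[Lemma 2.1]{WW}, $\fa_\theta(\ub,\ub)\ge c\|\ub\|_\BZ^2$. The form $\fb$ is the familiar rotational form of the convection term. It is antisymmetric in its last two arguments, and it contains the Lions term:
\[
\fb(\ub,\ub,\vb)=((\ub_f\cdot\nabla)\ub_f,\vb_f)-\frac12\int_{\Gamma_i}|\ub_f|^2\,\vb_f\cdot\nb_i\,dS .
\]

Call $(\ub,\theta)\in\BH\times L^2(\Omega)$ a \emph{Darcy pair} if $(\nu(\theta)\kappa^{-1}\ub_m-\theta_m\kb,\vb_m)=0$ for all $\vb\in\BH$ with $\vb_f=\mathbf0$.

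\begin{lemma}\label{Darcy}
The difference $(\wb,\eta)$ of two Darcy pairs $(\ub,\theta)$ and $(\bar\ub,\bar\theta)$ satisfies
\[
\|\wb\|_2\le C\big(\|\wb_f\|_2+\|\eta\|_2+\|(\nu(\theta)-\nu(\bar\theta))\bar\ub_m\|_2\big).
\]
\end{lemma}
\begin{proof}
Let $\wb_m=\vb+\nabla\pi$ be the Helmholtz decomposition in $\Omega_m$. Normalize $\pi$ to have mean zero on each component, and let $\tilde\pi\in H^1(\Omega)$ be a Sobolev extension of it. Since $\wb\in\BH$,
\[
\|\nabla\pi\|_2^2=-(\wb_f,\nabla\tilde\pi)\le C\|\wb_f\|_2\|\nabla\pi\|_2 .
\]
To estimate $\vb$, test the difference of the two Darcy relations with its zero extension, which belongs to $\BH$.
\end{proof}

\subsection{Main results}

\begin{definition}\label{def}
Let $\ub_0\in\BH$ and $\theta_0\in L^2(\Omega)$. A weak solution of \eqref{sys1}--\eqref{sys2} is a pair with
\[
\ub\in L^2(0,T;\BZ),\quad \fm(\ub,\ub)\in L^\infty(0,T),\quad\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),
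\]
such that, for all $\vb\in\BZ$ and $\phi\in C_c^\infty(\Omega)$,
\begin{align*}
\tfrac d{dt}\fm(\ub,\vb)+\fa_\theta(\ub,\vb)+\fb(\ub,\ub,\vb)&=(\theta\kb,\vb),\\
\tfrac d{dt}(\theta,\phi)+(\lambda(\theta)\nabla\theta,\nabla\phi)&=(\theta\ub,\nabla\phi)
\end{align*}
in $\mathcal D'(0,T)$, with initial values $\fm(\ub_0,\vb)$ and $(\theta_0,\phi)$.
\end{definition}

The definition in \cite{WW} also lists bounds on the time derivatives, which are deduced there from the equations and which we do not need. By \cite[Theorem 2.1]{WW} and its proof, for all such data there is a weak solution satisfying, for a.e.\ $t$,
\begin{equation}\label{EI}
\tfrac12\fm(\ub,\ub)(t)+\int_0^t\fa_\theta(\ub,\ub)\,ds\le\tfrac12\fm(\ub_0,\ub_0)+\int_0^t(\theta\kb,\ub)\,ds .
\end{equation}
If $\varpi=0$, a weak solution is a Darcy pair at almost every time. Comparing it with the pair $(\mathbf0,0)$, we see that $\ub\in L^\infty(0,T;\BH)$ for every $\varpi\ge0$.

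In the following theorems, $T>0$ and $\varpi\ge0$ are arbitrary and (A1)--(A3) are assumed.

\begin{theorem}[Uniqueness in two dimensions]\label{T1}
Let $d=2$.
\begin{itemize}
\item[(i)] For any $\ub_0\in\BH$ and $\theta_0\in\mathrm{BMO}$ there is exactly one weak solution. Two such solutions satisfy
\begin{multline*}
\|\ub-\bar\ub\|_{L^\infty(0,T;\BH)\cap L^2(0,T;\BZ)}+\|\theta-\bar\theta\|_{L^\infty(\Omega\times(0,T))}\\
\le C\big(\|\ub_0-\bar\ub_0\|_2+\|\theta_0-\bar\theta_0\|_\infty\big),
\end{multline*}
where $C$ depends on $(\bar\ub,\bar\theta)$ and on bounds for $\|\ub_0\|_2$ and $\|\theta_0\|_{\mathrm{BMO}}$.
\item[(ii)] If $\nu,\lambda_f,\lambda_m$ are constants, the weak solution is unique for any $\ub_0\in\BH$ and $\theta_0\in L^2(\Omega)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Weak-strong uniqueness in three dimensions]\label{T2}
Let $d=3$ and $\theta_0\in L^\infty(\Omega)$. Let $(\ub,\theta)$ and $(\bar\ub,\bar\theta)$ be weak solutions with the same data. Assume that the first satisfies \eqref{EI} and that
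\begin{equation}\label{new}
\bar\ub\in L^q(0,T;L^p(\Omega)),\qquad\nabla\bar\ub_f\in L^\sigma(0,T;L^p(\Omega_f)),
\end{equation}
where $3<p\le6$, $\frac2q+\frac3p=1$ and $\sigma>2$. Then the two solutions coincide.
\end{theorem}

\begin{theorem}[Non-uniqueness in two dimensions]\label{T3}
Let $d=2$ and $\lambda_f\equiv1$, and suppose that
\[
\nu\ge1,\qquad\nu=1\ \text{ on }[-1,\infty),\qquad\nu\not\equiv1 .
\]
Then there exist
\[
\ub_0\in\BH,\qquad\theta_0\in\bigcap_{p<\infty}L^p(\Omega)\cap\bigcap_{s<1}H^s(\Omega),
\]
compactly supported in $\Omega_f$ and smooth except at one point, for which \eqref{sys1}--\eqref{sys2} has a continuum of weak solutions. All of them satisfy \eqref{EI} with equality.
\end{theorem}

\begin{remark}
For $d=2$, BMO contains $L^\infty(\Omega)$ and $H^1_0(\Omega)$. Thus Theorems \ref{T1} and \ref{T3} determine exactly which of the conditions $\theta_0\in L^p$, and which of the conditions $\theta_0\in H^s_0$, guarantee uniqueness under (A1)--(A3): they are $p=\infty$ and $s\ge1$. The viscosity in Theorem \ref{T3} may be smooth, non-increasing and arbitrarily close to $1$ in $C^1$. By Theorem \ref{T1}(ii), some temperature dependence of the coefficients is necessary.
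\end{remark}

\begin{remark}
The first two conditions in \eqref{old} imply \eqref{new} with $p=6$ and $q=\sigma=4$. For bounded $\theta_0$, Theorem \ref{T2} therefore contains \cite[Theorem 2.2]{WW} and drops its third condition. The first condition in \eqref{new} is of Prodi--Serrin type. The second approaches the scale invariant line $\frac2\sigma+\frac3p=2$ as $p\to3$ and $\sigma\to2$. We do not know whether it can be omitted.
\end{remark}

\section{Stability of the Temperature}

\subsection{A linear equation}

We write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$, and $\langle\cdot\rangle_Q$ for the mean value over $Q$. A drift $\vb\in L^\infty(0,T;\BH)$ is \emph{admissible} if $d=2$, or if $d=3$ and $\vb\in L^q(0,T;L^p)$ with $p,q$ as in Theorem \ref{T2}. In both cases $\langle|\vb|^2\rangle_{Q_r}\le Cr^{-2}$. Let $A$ be a measurable function between two positive constants, let $\BB$ be a bounded vector field, and put
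\[
\mathcal Lf=\partial_tf+\vb\cdot\nabla f-\dv(A\nabla f+\BB f).
\]
Solutions are understood in the class $C_tL^2_x\cap L^2_tH^1_x$ and vanish on $\partial\Omega$. The Dirichlet problems for $\mathcal L$ and its adjoint are well posed in this class. For $d=3$ see \cite[Chapter III]{LSU}. For $d=2$ this follows from the div-curl estimate \cite{CLMS}
\begin{equation}\label{divcurl}
|(\vb\cdot\nabla f,g)|\le C\|\vb\|_2\|\nabla f\|_2\|\nabla g\|_2,\qquad f,g\in H_0^1(\Omega).
\end{equation}
Bounded initial data give bounded solutions by the usual truncation argument, in which the term containing $\vb$ vanishes. Below, constants may depend on $T$, $\Omega$, the bounds on $A$ and the norms of $\vb$, but never on $\|\BB\|_\infty$.

\begin{lemma}[\cite{NU,SSSZ}]\label{DG}
There are $r_0>0$ and $\gamma\in(0,1)$ such that every solution of $\partial_th+\vb\cdot\nabla h=\dv(A\nabla h)$ in $Q_r\cap(\Omega\times\R)$, $r\le r_0$, satisfies
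\[
\osc_{Q_\rho}h\le C(\rho/r)^\gamma\inf_{c\in\R}\langle|h-c|^2\rangle_{Q_r}^{1/2},\qquad\rho\le r/4 .
\]
\end{lemma}

In the interior, this combines the local maximum estimate and the H\"older estimate of \cite[Section 3]{NU} for solenoidal drifts. They are a priori estimates and pass to our solutions by smoothing the coefficients; for $d=2$ see also \cite[Theorem 1.1]{SSSZ}. Near $\partial\Omega$, flatten the boundary by a graph map, whose Jacobian is one, and reflect $h$ oddly. The reflected drift is solenoidal because $\vb\cdot\nb=0$. If $B_{r/2}\not\subset\Omega$, a fixed fraction of $B_r$ lies outside $\Omega$, so the infimum is comparable to its value at $c=0$.

We assume from now on that
\begin{equation}\label{Mor}
\langle|\BB|^2\rangle_{Q_r(x,t)}\le Cr^{-2}(r^2/t)^\gamma,\qquad r\le\sqrt t/4 .
\end{equation}
Testing $\mathcal Lf=0$ with $\zeta^2f$, where $\zeta$ is a cut-off function, gives
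\begin{equation}\label{Cac}
\langle|\nabla f|^2\rangle_{Q_r(x,t)}\le Cr^{-2}\sup_{Q_{2r}(x,t)}f^2,\qquad r\le\sqrt t/8 .
\end{equation}
The same holds for the adjoint equation on time-reversed cylinders. The symbol $\G_\tau$ denotes a kernel $\tau^{-d/2}e^{-|x|/(N\sqrt\tau)}$, where the constant $N$ may increase from line to line.

\begin{lemma}\label{ker}
If $\mathcal Lf=0$ in $\Omega\times(s,T)$, then $|f(t)|\le C\G_{t-s}*|f(s)|$ for $s<t\le T$.
\end{lemma}

\begin{proof}
Condition \eqref{Mor} survives a shift of the time origin to $s$, so we take $s=0$. By density we may assume that $f$ is bounded.

\textbf{Step 1. Local maximum estimate}. We use Campanato's comparison argument. Let $z=(x,t)$ be a Lebesgue point of $f$, and let $r\le c\sqrt t$ with $c$ small. Put
\[
S=\sup_{Q_r(z)}|f|,\qquad\Phi(\rho)=\inf_{c'\in\R}\langle|f-c'|^2\rangle^{1/2}_{Q_\rho(z)} .
\]
For $\rho\le r$, let $g$ solve $\partial_tg+\vb\cdot\nabla g-\dv(A\nabla g)=\dv(\BB f)$ in $Q_\rho(z)\cap(\Omega\times\R)$ with zero initial and boundary values. The energy estimate, Poincar\'e's inequality and \eqref{Mor} give $\langle g^2\rangle_{Q_\rho}^{1/2}\le C(\rho/\sqrt t)^\gamma S$. Applying Lemma \ref{DG} to $f-g$, we find a fixed $\delta\in(0,\frac14)$ such that
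\[
\Phi(\delta\rho)\le\tfrac12\Phi(\rho)+C(\rho/\sqrt t)^\gamma S .
\]
Summation over $\rho=\delta^jr$ yields, for $c$ small enough,
\[
|f(z)|\le C\langle f^2\rangle_{Q_r(z)}^{1/2}+C(r/\sqrt t)^\gamma S\le\tfrac12S+C\langle|f|\rangle_{Q_r(z)} .
\]
The standard absorption lemma on nested cylinders \cite[Chapter V, Lemma 3.1]{Gia} now gives
\begin{equation}\label{loc}
\sup_{Q_{R/2}(x,t)}|f|\le C\langle|f|\rangle_{Q_R(x,t)},\qquad R=c\sqrt t,
\end{equation}
after $c$ is halved.

\textbf{Step 2. Weighted $L^1$ estimate}. Fix $(x,t)$ and $N\ge1$, and put
\[
\phi(y)=e^{-|x-y|/(N\sqrt t)},\qquad Y=\sup_{s\le t}\int|f(s)|\phi\,dy .
\]
The equation reads $\partial_tf=\dv\mathbf q$ with $\mathbf q=A\nabla f+(\BB-\vb)f$. Test it with $\phi\max(-1,\min(f/\varepsilon,1))$. The term in which the truncation is differentiated is at most $\iint_{\{0<|f|<\varepsilon\}}|\BB-\vb||\nabla f|$, which tends to zero with $\varepsilon$. Hence
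\[
Y\le\int|f(0)|\phi\,dy+\frac1{N\sqrt t}\int_0^t\!\!\int|\mathbf q|\phi\,dy\,ds .
\]
For $s\le t$ and $R=c\sqrt s$, the estimates \eqref{Mor}--\eqref{loc} give
\[
\langle|\mathbf q|\rangle_{Q_{R/4}(y,s)}\le CR^{-1}\langle|f|\rangle_{Q_R(y,s)} .
\]
Multiply by $\phi(y)$ and integrate in $y$. Since $\phi$ varies by a bounded factor on balls of radius $R$, we get
\[
\int_{s-R^2/16}^s\int|\mathbf q|\phi\,dy\,ds'\le C\sqrt s\,Y,
\]
with $C$ independent of $N$. For $s=(1-c^2/16)^jt$ these time intervals cover $(0,t)$. Thus $Y\le\int|f(0)|\phi\,dy+CY/N$. We fix $N\ge2C$ and conclude by \eqref{loc} that $|f(x,t)|\le Ct^{-d/2}\int|f(0)|\phi\,dy$.
\end{proof}

For $\BB=\mathbf0$ we denote the solution operator by $P(t,s)$. It preserves positivity and is a contraction in $L^\infty$.

\begin{lemma}\label{BMO}
Let $h_0\in\mathrm{BMO}$ and $h(t)=P(t,0)h_0$. For $0<s\le t$, put $\omega=(|x-y|+\sqrt{t-s})/\sqrt t$. Then
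\begin{equation}\label{Hol}
|h(y,s)-h(x,t)|\le C(t/s)^{1/8}(\omega^\gamma+\omega),
\end{equation}
and $\nabla h$ satisfies \eqref{Mor}. The constants depend also on $\|h_0\|_{\mathrm{BMO}}$.
\end{lemma}

\begin{proof}
Let $\mu=\langle h_0\rangle_{B_{\sqrt t}(x)}$ and $\delta=\dist(x,\R^d\setminus\Omega)$. Since $h_0$ vanishes outside $\Omega$, we have $|\mu|\le C(1+\log_+(\delta/\sqrt t))$. For $x\in\Omega$,
\[
h(x,t)-\mu=P(t,0)(h_0-\mu)(x)-\mu\big(1-P(t,0)1\big)(x).
\]
The first term is bounded by Lemma \ref{ker}. The function $1-P(t,0)1$ takes values in $[0,1]$ and, extended by zero to $t<0$, solves the equation in $B_\delta(x)$. The interior form of Lemma \ref{DG} bounds it by $C(\sqrt t/\delta)^\gamma$. Hence $|h(x,t)-\mu|\le C$ for all $x\in\R^d$.

Comparing means of $h_0$ over different balls, we obtain
\[
|h(y,s)-h(x,t)|\le C\big(1+\log(t/s)+\log(1+|x-y|/\sqrt t)\big).
\]
This gives \eqref{Hol} for $\omega\ge c$, and Lemma \ref{DG} then gives it for $\omega\le c$. Finally, use \eqref{Cac}, which for $\BB=\mathbf0$ holds up to $r=\sqrt t/4$. We apply it to $h-h(x,t)$ if $B_{2r}(x)\subset\Omega$, and otherwise to $h$, whose supremum is then at most its oscillation.
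\end{proof}

\subsection{The difference of two temperatures}

Let $(\ub,\theta)$ and $(\bar\ub,\bar\theta)$ be two weak solutions as in Theorem \ref{T1}(i) or Theorem \ref{T2}. We set
\[
\wb=\ub-\bar\ub,\qquad\eta=\theta-\bar\theta,\qquad g(t)=\|\wb(t)\|_2,\qquad W(t)=\|g\|_{L^\infty(0,t)} .
\]
If $d=2$, \eqref{divcurl} shows that $\theta$ and $\bar\theta$ are solutions in the above class, so Lemma \ref{BMO} applies to both. If $d=3$, then $\ub\cdot\nabla\theta$ is integrable, and after mollification in time we may test \eqref{heat} with bounded truncations of $(\pm\theta-\|\theta_0\|_\infty)_+$. The transport term vanishes, and so $|\theta|\le\|\theta_0\|_\infty$. The same holds for $\bar\theta$, to which Lemma \ref{BMO} applies because $\bar\ub$ is admissible. In both dimensions, $\partial_t\eta\in L^2(0,T;H^{-1})$.

For given $t$, partition $(0,t)$ into intervals $I$ whose length is comparable to a small fixed multiple of $\dist(I,\{0,t\})$. Put $s_I=\inf I$ and $\tau_I=t-s_I$. Let $\rho_\varepsilon$ be a standard mollifier.

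\begin{proposition}\label{rep}
For every $x\in\R^d$, $c\in\R$ and $0<\varepsilon\le\sqrt t$,
\begin{multline*}
|\rho_\varepsilon*\eta(x,t)|\le C\|\eta(0)\|_\infty\\
+C\sum_I\Big(\int_I\!\int\G_{\tau_I+\varepsilon^2}(x-y)\,|\wb(y,s)|^2|\theta(y,s)-c|^2dy\,ds\Big)^{1/2}.
\end{multline*}
\end{proposition}

\begin{proof}
Take $\vb=\bar\ub$, $A=\lambda(\theta)$ and $\BB=\eta^{-1}(\lambda(\theta)-\lambda(\bar\theta))\nabla\bar\theta$, with $\BB=\mathbf0$ where $\eta=0$. Then $\mathcal L\eta=-\dv(\theta\wb)$. Moreover $|\BB|\le C|\nabla\bar\theta|$, so \eqref{Mor} holds.

Let $\mathcal L_n$ be the operator with the bounded coefficient $\BB_n=\BB1_{\{|\BB|\le n\}}$. Let $\varphi_n$ solve $\mathcal L_n^*\varphi_n=0$ on $(0,t)$ with $\varphi_n(t)=\rho_\varepsilon(x-\cdot)|_\Omega$. By duality, Lemma \ref{ker} gives
\[
|\varphi_n(y,s)|\le C\G_{t-s+\varepsilon^2}(x-y).
\]
Cover $\R^d\times I$ by cylinders of radius $|I|^{1/2}$ and use the adjoint form of \eqref{Cac}. This gives, uniformly in $n$ and $I$,
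\begin{equation}\label{grad}
\int_I\!\int\frac{|\nabla\varphi_n(y,s)|^2}{\G_{\tau_I+\varepsilon^2}(x-y)}\,dy\,ds\le C\int\G_{\tau_I+\varepsilon^2}\le C .
\end{equation}
Since $\wb$ is orthogonal to gradients,
\[
\rho_\varepsilon*\eta(x,t)=(\eta(0),\varphi_n(0))+\int_0^t\big((\theta-c)\wb-(\BB-\BB_n)\eta,\nabla\varphi_n\big)ds .
\]
For fixed $\varepsilon$, the functions $\varphi_n$ are uniformly bounded and $\BB\in L^2_{t,x}$. The energy estimate therefore bounds $\nabla\varphi_n$ in $L^2_{t,x}$. Also $|\BB\eta|\le C|\nabla\bar\theta|$, so $(\BB-\BB_n)\eta\to0$ in $L^2_{t,x}$. We apply the Cauchy--Schwarz inequality and \eqref{grad} to the remaining term on each $I$, and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{stab}
\textup{(i)} If $d=2$, then
\begin{align}
\|\eta(t)\|_\infty&\le C\big(\|\eta(0)\|_\infty+W(t)\big),\label{sup}\\
\|\eta(t)\|_2&\le C\big(\|\eta(0)\|_\infty+\|g\|_{L^4(0,t)}\big).\label{two}
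\end{align}
\textup{(ii)} Let $d=3$ and $\eta(0)=0$. Put $\frac1{\hat p}=\frac12-\frac1p$ and $y(t)=\|\eta(t)\|_{\hat p}+\|\eta(t)\|_{L^2(\Gamma_i)}$. If $2<b<a<\infty$ and $\frac1b=\frac1a+\frac1q$, then $\|y\|_{L^a(0,t)}\le C\|g\|_{L^b(0,t)}$.
\end{proposition}

\begin{proof}
(i) Choose $c=\theta(x,t)$ in Proposition \ref{rep}, and write $\tau=\tau_I+\varepsilon^2$. By \eqref{Hol}, for $s\in I$ and after increasing $N$,
\[
\G_\tau(x-y)|\theta(y,s)-c|^2\le C(t/s_I)^{1/4}(\tau/t)^\gamma\G_\tau(x-y).
\]
Since $\G_\tau\le\tau^{-1}$ and $\gamma<1$, the sum over $I$ is at most
\[
CW(t)\sum_I(t/s_I)^{1/8}(\tau_I/t)^{\gamma/2}(|I|/\tau_I)^{1/2}\le CW(t).
\]
Indeed, the terms decay geometrically towards both ends of $(0,t)$. Similarly, the $L^2$ norm in $x$ of the sum is at most
\[
C\sum_I(t/s_I)^{1/8}|I|^{1/4}\|g\|_{L^4(0,t)}\le C\|g\|_{L^4(0,t)} .
\]
Now let $\varepsilon\to0$.

(ii) Choose $c=0$ and recall that $\theta$ is bounded. We have $\|\G_\tau\|_{\hat p/2}=C\tau^{-3/p}$. Since $p\le6$, also $\sup_{x'}\int_{\Gamma_i}\G_\tau(x-x')\,dS_x\le C\tau^{-1/2}\le C\tau^{-3/p}$. Fix $b_0\in(2,b)$. Letting $\varepsilon\to0$, we obtain for a.e.\ $t$
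\[
y(t)\le C\sum_I\tau_I^{\frac1q-\frac12}\|g\|_{L^2(I)}\le C\sum_{\tau=2^{-j}t,\ j\ge0}\tau^{1/q}\langle g^{b_0}\rangle_{(t-\tau,t)}^{1/b_0}.
\]
We conclude by Hedberg's argument \cite{Hed}. Restrict $g$ to the time interval under consideration, and let $\mathcal M^{b_0}$ be the maximal function of $g^{b_0}$. Each mean value above, raised to the power $1/b_0$, is at most $\min\{\mathcal M(t),\tau^{-1/b}\|g\|_{L^b}\}$. Hence $y\le C\mathcal M^{b/a}\|g\|_{L^b}^{1-b/a}$, and the maximal theorem gives the result.
\end{proof}

\section{Uniqueness}

We keep the notation of Section 3.2. The starting point is the relative energy inequality
\begin{multline}\label{rel}
\tfrac12\fm(\wb,\wb)(t)+\int_0^t\fa_\theta(\wb,\wb)\,ds\le\tfrac12\fm(\wb,\wb)(0)\\
+\int_0^t\big[(\fa_{\bar\theta}-\fa_\theta)(\bar\ub,\wb)-\fb(\wb,\bar\ub,\wb)+(\eta\kb,\wb)\big]ds .
\end{multline}

If $d=2$, Ladyzhenskaya's inequality gives $\ub_f\in L^4_{t,x}$ for every weak solution, and $\fb(\ub,\ub,\cdot)$ is represented by an element of $L^{4/3}(\Omega_f\times(0,T))$. As for the Navier--Stokes equations \cite[Chapter III]{Tem}, mollification in time shows that $\ub$ is continuous in time for the seminorm $\fm$, and that solutions and their differences can be used as test functions. Thus \eqref{EI} holds with equality. So does \eqref{rel}, because
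\[
\fb(\ub,\ub,\wb)-\fb(\bar\ub,\bar\ub,\wb)=\fb(\wb,\bar\ub,\wb).
\]

If $d=3$, we follow Serrin \cite{Ser}. The energy class in $\Omega_f$ embeds into $L^{\hat q}_tL^{\hat p}_x$, where $\frac1{\hat q}=\frac12-\frac1q$. Hence $\fb$ is integrable in time whenever one of its last two arguments is in $L^q_tL^p_x$ and the other two arguments are in the energy class. Mollification in time gives the energy equality for $\bar\ub$ and the identity for $\fm(\ub,\bar\ub)$. We combine them with \eqref{EI} and use $\fb(\ub,\ub,\bar\ub)+\fb(\bar\ub,\bar\ub,\ub)=-\fb(\wb,\bar\ub,\wb)$ to get \eqref{rel}.

\subsection{Proof of Theorem \ref{T1}}

Ladyzhenskaya's and Young's inequalities give, for any $\varepsilon>0$,
\begin{equation}\label{tri}
|\fb(\wb,\bar\ub,\wb)|\le\varepsilon\|\wb\|_\BZ^2+C_\varepsilon\|\bar\ub_f\|_4^4\|\wb_f\|_2^2 .
\end{equation}

(i) Let $D_0=\|\wb(0)\|_2+\|\eta(0)\|_\infty$. We have $|(\fa_{\bar\theta}-\fa_\theta)(\bar\ub,\wb)|\le C\|\eta\|_\infty\|\bar\ub\|_\BZ\|\wb\|_\BZ$. From \eqref{rel}, \eqref{tri}, \eqref{sup} and Gronwall's lemma,
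\begin{equation}\label{gron}
\sup_{(0,t)}\fm(\wb,\wb)+\int_0^t\|\wb\|_\BZ^2ds\le CD_0^2+C\int_0^t(1+\|\bar\ub\|_\BZ^2)W^2ds .
\end{equation}
If $\varpi>0$, the left-hand side controls $W(t)^2$. Gronwall's lemma and \eqref{sup} then finish the proof.

Let $\varpi=0$. We claim that $\bar\ub(t)$ stays in a compact subset of $L^2$, apart from a null set of times. Take a sequence of times $t_j$ at which $(\bar\ub,\bar\theta)$ is a Darcy pair. Along a subsequence, $t_j\to t_*$ and $\bar\ub(t_j)\rightharpoonup\ub_*$. Both $\bar\ub_f$ and $\bar\theta$ are continuous in $L^2$, so $(\ub_*,\bar\theta(t_*))$ is a Darcy pair. Lemma \ref{Darcy}, with this pair as the barred one, shows that the convergence is strong. This proves the claim.

It follows that $|\bar\ub_m(t)|^2$ is equi-integrable, and hence $\|\eta\bar\ub_m\|_2\le\varepsilon\|\eta\|_\infty+C_\varepsilon\|\eta\|_2$. By Lemma \ref{Darcy}, \eqref{sup} and \eqref{two},
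\[
W(t)\le C\sup_{(0,t)}\|\wb_f\|_2+C\varepsilon W(t)+C_\varepsilon\big(D_0+W(t)^{1/2}\|W\|_{L^2(0,t)}^{1/2}\big).
\]
For small $\varepsilon$, Young's inequality shows that $W(t)^2$ is again bounded by the right-hand side of \eqref{gron}, and we conclude as before.

(ii) By Lemma \ref{ker}, the sublinear map sending $h_0$ to the function $t\mapsto\|P(t,0)h_0\|_\infty$ is of weak type $(1,1)$ and of type $(\infty,\infty)$. The Marcinkiewicz theorem gives $\bar\theta\in L^2(0,T;L^\infty)$. Testing the equation for $\eta$ with $\eta$ and using Lemma \ref{Darcy}, we get
\[
\tfrac d{dt}\|\eta\|_2^2\le C\|\bar\theta\|_\infty^2\|\wb\|_2^2\le C\|\bar\theta\|_\infty^2\big(\fm(\wb,\wb)+\|\eta\|_2^2\big).
\]
Now $\fa_\theta=\fa_{\bar\theta}$. Adding \eqref{rel} and using \eqref{tri} and Gronwall's lemma, we find that $\wb$ and $\eta$ vanish. \qed

\subsection{Proof of Theorem \ref{T2}}

We may assume that $2<\sigma<q$. Define $a,b$ by $\frac1a=\frac12-\frac1\sigma$ and $\frac1b=\frac1a+\frac1q$, so that $2<b<a<\infty$. Put
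\[
h_1=1+\|\bar\ub_f\|_{W^{1,p}}+\|\bar\ub_m\|_p\in L^\sigma(0,T),\qquad h_2=1+\|\bar\ub\|_p\in L^q(0,T).
\]
H\"older's inequality, the Gagliardo--Nirenberg inequality and the trace embedding $H^1(\Omega_f)\to L^4(\Gamma_i)$ give
\begin{gather*}
|(\fa_{\bar\theta}-\fa_\theta)(\bar\ub,\wb)|+|(\eta\kb,\wb)|\le Ch_1y\|\wb\|_\BZ,\\
|\fb(\wb,\bar\ub,\wb)|\le\varepsilon\|\wb\|_\BZ^2+C_\varepsilon h_2^q\|\wb_f\|_2^2 .
\end{gather*}
By \eqref{rel}, Gronwall's lemma and, if $\varpi=0$, Lemma \ref{Darcy},
\begin{equation}\label{g3}
g(t)\le C\|h_1y\|_{L^2(0,t)}+Ch_2(t)y(t)\qquad\text{for a.e. }t .
\end{equation}
Let $t_1\ge0$ be the largest time such that $y=0$ a.e.\ on $(0,t_1)$, and suppose that $t_1<T$. For $t>t_1$, Proposition \ref{stab}(ii) and \eqref{g3} give
\[
\|y\|_{L^a(0,t)}\le C\big(\|h_1\|_{L^\sigma(t_1,t)}+\|h_2\|_{L^q(t_1,t)}\big)\|y\|_{L^a(0,t)} .
\]
The left-hand side is finite and positive, which is impossible for $t$ close to $t_1$. Hence $\eta=0$, and $\wb=\mathbf0$ by \eqref{g3}. \qed

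\section{Non-uniqueness}

We now prove Theorem \ref{T3}. Put $\beta=\nu-1\ge0$, and choose coordinates such that $B_{3r_1}=B_{3r_1}(0)\subset\Omega_f$ for some $r_1>0$. Let $G_t$ be the heat kernel and $\mathbb P$ the Leray projection on $\R^2$.

\subsection{Construction of the initial data}

For $k\ge1$, starting from $\ell_0=1$, define
\begin{gather*}
\epsilon_k=e^{-k^2},\qquad K_k=k^4,\qquad\ell_k=\epsilon_k^3\ell_{k-1},\\
s_k=K_k^{-2}\ell_k,\qquad L_k=K_k^{12}\ell_k,\qquad T_k=(\ell_k/\epsilon_k)^2 .
\end{gather*}
For $k\ge2$, define $m_k$ by
\begin{equation}\label{mk}
m_k\epsilon_k\ell_kK_k^{-8}=s_{k-1}^3 .
\end{equation}
Only indices $k\ge k_0$ will be used, with $k_0$ large. We write $X\lessapprox Y$ for $X\le e^{Ck}Y$, and $X\approx Y$ if this holds in both directions. Thus
\[
\epsilon_{k\pm1}\approx\epsilon_k,\qquad s_k\approx\ell_k\approx L_k,\qquad m_k\approx\epsilon_k^{-10}\ell_k^2,\qquad\ell_k=e^{-k^3+O(k^2)}.
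\]
A quantity of size $O(e^{-ck^4})$ is called \emph{negligible}. It is smaller than any fixed product of powers of these parameters. The symbol $o(1)$ refers to $k\to\infty$.

Let $\rho$ and $\varrho$ be smooth radial probability densities supported in $B_{1/4}$ and in $\{2<|x|<3\}$, respectively. Write $\rho_r=r^{-2}\rho(\cdot/r)$, and similarly $\varrho_r$. The strain of the Stokes flow generated by a point force $\eb$ is
\[
\mathcal K^{\eb}(x)=\D(-\Delta)^{-1}\mathbb P(\eb\,\delta_0)=\frac{x\cdot\eb}{4\pi|x|^2}\Big(\mathbb I-2\frac{x\otimes x}{|x|^2}\Big).
\]
The matrix $E=(\mathcal K^{\eb_1}*\rho)(-\eb_1)$ is symmetric and trace free, and $E_{11}>0$. Choose $\psi\in C_c^\infty(B_{1/2})$ such that the field $\mathsf u=-\Delta\nabla^\perp\psi$ satisfies $\D\mathsf u(0)=E$. Set
\begin{align*}
\ub_{0,k}(x)&=\epsilon_k\ell_k^{-1}\mathsf u(x/\ell_k),\\
\theta_{0,k}(x)&=m_k\big[\rho_{\ell_k}(x-\ell_k\eb_1)-\varrho_{L_k}(x-\ell_k\eb_1+h_k\eb_1)\big],\qquad0\le h_k\le\epsilon_k\ell_k .
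\end{align*}
Thus $\theta_{0,k}$ consists of a hot spot and a distant cold ring. It has mean zero and first moment $m_kh_k\eb_1$.

The data in Theorem \ref{T3} are
\[
\ub_0=\sum_{k\ge k_0}\ub_{0,k},\qquad\theta_0=\sum_{k\ge k_0}\theta_{0,k},\qquad\text{with all }h_k=0 .
\]
They have the stated regularity. Indeed, the supports shrink to the origin, $\|\ub_{0,k}\|_2=C\epsilon_k$, and
\[
\|\theta_{0,k}\|_p\lessapprox\epsilon_k^{-10}\ell_k^{2/p},\qquad\|\theta_{0,k}\|_{H^s}\lessapprox\epsilon_k^{-10}\ell_k^{1-s}\quad(0\le s<1).
\]

We approximate these data as follows. Let $\Lambda\ge1$ be a constant to be chosen later, let $n>k_0$ and let $\mu\in[0,\Lambda+1]$. Truncate both sums at $k=n$, and take
\[
h_k=0\ \text{ for }k<n,\qquad h_n=\mu s_{n-1}^3/m_n .
\]
Let $(\ub,\theta)$ be the corresponding weak solution, which is unique by Theorem \ref{T1}. All estimates below are uniform in $n$ and $\mu$, once $k_0$ is large in terms of $\Lambda$.

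The norm of $\ub$ in $L^\infty(0,T;\BH)$ is uniformly bounded. Let $P$ be the solution operator for $\vb=\ub$ and $A=\lambda(\theta)$. Then $\theta=\sum_k\theta_k$ with $\theta_k(t)=P(t,0)\theta_{0,k}$. Lemma \ref{ker} gives
\begin{gather}
\|P(t,s)f\|_\infty\le C(t-s)^{-1/p}\|f\|_p,\qquad p=1,2,\label{Nash}\\
|P(t,0)f(x)|\le CR^{-1}e^{-cR/\sqrt t}\|f\|_2\qquad\text{if }\dist(x,\operatorname{supp}f)\ge R .\label{tail}
\end{gather}
The quantities that we follow from one scale to the next are
\begin{equation}\label{dk}
\db_k=m_kh_k\eb_1+\int_0^{T_k}\!\!\int_{B_{\ell_{k-1}}}\ub\,\Theta_k\,dx\,dt,\qquad x_k=\frac{|\db_k|}{s_{k-1}^3},
\end{equation}
where $\Theta_k(t)=G_t*\theta_{0,k}$.

\subsection{Transfer between consecutive scales}

From now on, parameters without an index carry the index $k$. Young's inequality and Taylor's formula give
\begin{equation}\label{Theta}
\begin{gathered}
\|\Theta_k(t)\|_2\le Cm(t+\ell^2)^{-1/2},\qquad\|(|x|+\sqrt t)\Theta_k(t)\|_2\lessapprox m,\\
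\|\Theta_k(t)+mh\,\partial_1G_t\|_2\le CmL^2t^{-3/2}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Theta2}
\begin{gathered}
\int_0^{T_k}\|\Theta_k\|_2\,dt\le CmL,\qquad\|\Theta_k(t)\|_2\lessapprox\frac{m\ell}{t+\ell^2},\\
\|\Theta_k(t)\|_2\lessapprox\frac{\epsilon m\ell}t\quad\text{for }t\ge T_k .
\end{gathered}
\end{equation}

We shall compare $\ub$ with fields $\mathbf V\in L^2(0,T_k;\BZ)\cap C([0,T_k];\BH)$ that are compactly supported in $\Omega_f$ and satisfy $\|\mathbf V\|_{L^4_{t,x}}\le1$. Let $\mathcal R=\partial_t\mathbf V+\fa_\theta(\mathbf V,\cdot)$. For $\mathbf z=\ub-\mathbf V$ we have
\[
\fb(\ub,\ub,\mathbf z)=\fb(\mathbf z,\mathbf V,\mathbf z)-(\mathbf V\otimes\mathbf V,\nabla\mathbf z).
\]
Testing with $\mathbf z$, and using \eqref{tri} and $\|\theta\|_2\le C$, we obtain
\begin{equation}\label{comp}
\sup_{t\le T_k}\|\ub_f-\mathbf V\|_2\le C\big(\|\mathbf z(0)\|_2+\|\mathcal R\|_{L^2(0,T_k;\BZ')}+\|\mathbf V\|_{L^4_{t,x}}^2+\sqrt{T_k}\big).
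\end{equation}

As a first choice, take the time independent field $\mathbf U_k=\sum_{k_0\le j<k}\ub_{0,j}$. It satisfies
\begin{equation}\label{Uk}
\|\mathbf U_k\|_2\le C,\qquad\|\mathbf U_k\|_\infty+\|\nabla\mathbf U_k\|_2\le C\epsilon_{k-1}/\ell_{k-1}.
\end{equation}
Since $\sqrt{T_k}=\epsilon^2\ell_{k-1}$, the last three terms in \eqref{comp} are $O(\epsilon^2)$, and the first is $O(\epsilon)$. Therefore
\begin{equation}\label{crude}
\|\ub(t)\|_{L^2(B_{\ell_k})}\le C\epsilon_k\qquad\text{for }t\le T_k .
\end{equation}

The next lemma shows that, seen from the next larger scale, $\theta_k$ is a dipole with moment $\db_k$.

\begin{lemma}\label{dip}
For $k_0<k\le n$ and $K_{k-1}^{-4}s_{k-1}^2\le t\le K_{k-1}^2s_{k-1}^2$,
\[
\|\theta_k(t)+\db_k\cdot\nabla G_t\|_{L^2(\Omega)}\lessapprox\epsilon_ks_{k-1}.
\]
\end{lemma}

\begin{proof}
Put $t^*=K_{k-1}^2s_{k-1}^2=(\ell_{k-1}/K_{k-1})^2$. By \eqref{tail}, $\theta_k$ is negligible outside $B_{\ell_{k-1}/2}$ for $t\le t^*$. Let $\vartheta=\chi\theta_k$, where $\chi$ is a cut-off function equal to one on that ball and supported in $B_{\ell_{k-1}}$. The errors created by $\chi$ have the form $f_0+\dv\mathbf f_1$, with $f_0,\mathbf f_1$ negligible in $L^2$. As $\lambda_f=1$, up to a negligible error in $L^2(\R^2)$ we have
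\[
\vartheta(t)=\Theta_k(t)-\mathcal D(t),\qquad\mathcal D(t)=\int_0^t\nabla G_{t-\tau}*(\ub\vartheta)(\tau)\,d\tau .
\]
We omit negligible errors in the rest of the proof. By \eqref{crude} with index $k-1$, $\|\ub\|_{L^2(B_{\ell_{k-1}})}\lessapprox\epsilon$ on $(0,t^*)$. For $\tau<t/2$ we use $\|\nabla G_{t-\tau}\|_2\le C/t$. The part $\tau>t/2$ of $\mathcal D(t)$ is bounded in $L^2$ by $\|\ub\vartheta\|_{L^2(t/2,t;L^2)}$, which we estimate by \eqref{Nash}. This gives
\begin{equation}\label{Duh}
\|\mathcal D(t)\|_2\lessapprox\epsilon\Big(\frac1t\int_0^{t/2}\|\vartheta\|_2\,d\tau+\|\vartheta(t/4)\|_2\Big).
\end{equation}
Let $Y=\sup_{t\le t^*}(t+\ell^2)\|\vartheta(t)\|_2$. Since $\log(t^*/\ell^2)\lessapprox1$, \eqref{Theta2} and \eqref{Duh} imply $Y\lessapprox m\ell+\epsilon Y$. Hence $Y\lessapprox m\ell$, and then
\[
\|\vartheta-\Theta_k\|_2\lessapprox\frac{\epsilon m\ell}{t+\ell^2},\qquad\|\vartheta\|_2\lessapprox\frac{\epsilon m\ell}t\quad\text{for }t\ge T_k .
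\]

Now let $t$ be in the range of the lemma, so that $t\approx s_{k-1}^2$ and $t\ge4T_k$. By the argument for \eqref{Duh}, the part $\tau>T_k$ of $\mathcal D(t)$ is $\lessapprox\epsilon^2m\ell/t$. In the part $\tau<T_k$, replacing $\vartheta$ by $\Theta_k1_{B_{\ell_{k-1}}}$ has the same cost. Next we use
\[
\|\nabla G_{t-\tau}(\cdot-y)-\nabla G_t\|_2\le Ct^{-3/2}(|y|+\sqrt\tau)
\]
and \eqref{Theta} to replace the kernel by $\nabla G_t$, at a cost $\lessapprox\epsilon mT_kt^{-3/2}$. Together with the last estimate in \eqref{Theta}, this gives
\[
\|\vartheta(t)+\db_k\cdot\nabla G_t\|_2\lessapprox\frac{\epsilon^2m\ell}{s_{k-1}^2}+\frac{\epsilon mT_k+m\ell^2}{s_{k-1}^3}\lessapprox\epsilon s_{k-1},
\]
because $m\epsilon\ell\approx s_{k-1}^3$ and $\ell\approx\epsilon^3s_{k-1}$.
\end{proof}

We now determine where the viscosity differs from one. Put
\begin{gather*}
\mathcal S_k=B_{\ell/K}\times(0,\ell^2/K^2),\qquad\mathcal N_k=B_{L/2}\times(0,L^2/K^2),\\
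a_k=s_k^{-4}\iint_{\mathcal S_k}\beta(\theta)\,dx\,dt .
\end{gather*}
By rotation and scaling,
\begin{equation}\label{hom}
\int_0^\infty\!\!\int_{\R^2}\beta(-\db\cdot\nabla G_t)\,dx\,dt=c_\beta|\db|^{4/3},\qquad\db\in\R^2 .
\end{equation}
Here $0<c_\beta<\infty$, since $\partial_1G$ takes every real value and the set $\{|\nabla G|>1\}$ is bounded.

\begin{lemma}\label{sens}
If $k_0\le k<n$ and $x_{k+1}\le\Lambda$, then
\[
\beta(\theta)=0\ \text{ in }\mathcal N_k\setminus\mathcal S_k,\qquad a_k=c_\beta x_{k+1}^{4/3}+o(1).
\]
Moreover, $\beta(\theta)=0$ in $\mathcal N_n$.
\end{lemma}

\begin{proof}
By \eqref{tail}, the contributions to $\theta$ of all $\theta_{0,j}$ with $j<k$, and of the cold ring of $\theta_{0,k}$, are negligible in $\mathcal N_k$. The contribution of the hot spot of $\theta_{0,k}$ is nonnegative everywhere, and negligible in $\mathcal S_k$. Since $\beta=0$ on $[-1,\infty)$, this proves the statement for $k=n$.

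Let $k<n$, and note that $\ell/K=Ks$. For $t\ge K^{-4}s^2$, \eqref{Nash} gives
\[
\sum_{j\ge k+2}\|\theta_j(t)\|_\infty\lessapprox m_{k+2}/s^2\approx\epsilon^2 .
\]
By Lemma \ref{dip} and \eqref{Nash}, there is a constant $C_\Lambda$ such that $\|\theta_{k+1}(t)\|_\infty\le\frac12$ at $t=C_\Lambda s^2$. This bound persists at later times by the maximum principle. For $t\le C_\Lambda s^2$ and $|x|\ge Ks$, the sum $\sum_{j>k}\theta_j$ is negligible by \eqref{tail}. Therefore $\theta\ge-1$ in $\mathcal N_k\setminus\mathcal S_k$.

The part of $\mathcal S_k$ where $t\le K^{-4}s^2$ has measure $\pi K^{-2}s^4$. At the remaining times,
\[
\|\theta+\db_{k+1}\cdot\nabla G_t\|_{L^2(B_{Ks})}\lessapprox\epsilon s .
\]
Since $\beta$ is bounded and Lipschitz, replacing $\theta$ by $-\db_{k+1}\cdot\nabla G_t$ changes $a_k$ by $o(1)$. The set $\{|\db_{k+1}\cdot\nabla G_t|>1\}$ lies in $\mathcal S_k$ because $|\db_{k+1}|\le\Lambda s^3$. Now apply \eqref{hom}.
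\end{proof}

The last lemma shows that this change of viscosity creates the next dipole.

\begin{lemma}\label{amp}
Let $k_0\le k\le n$, and suppose that $\beta(\theta)=0$ in $\mathcal N_k\setminus\mathcal S_k$. Then
\[
\db_k=m_kh_k\eb_1+s_{k-1}^3\big(\mathbf J_k+o(1)\big),\qquad ca_k\le|\mathbf J_k|\le Ca_k,
\]
where $c,C>0$ do not depend on $\Lambda$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A linear problem in the plane}. Rescale $x$ by $\ell$ and $t$ by $\ell^2$. Let $\hat\beta$ be the rescaled function $\beta(\theta)1_{\mathcal S_k}$. It is supported in $\hat{\mathcal S}=B_{1/K}\times(0,K^{-2})$, and $\hat a:=\iint\hat\beta=K^{-8}a_k$. Let $\mathsf V$ be the energy solution on $\R^2\times(0,\infty)$ of
\[
\partial_t\mathsf V-\dv\big(2(1+\hat\beta)\D\mathsf V\big)+\nabla\mathsf p=0,\qquad\dv\mathsf V=0,\qquad\mathsf V(0)=\mathsf u .
\]
Write $\mathsf V=\mathsf U+\mathsf v$ with $\mathsf U=e^{t\Delta}\mathsf u$. Then
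\[
\mathsf v(t)=\int_0^te^{(t-\tau)\Delta}\mathbb P\dv\mathbb S(\tau)\,d\tau,\qquad\mathbb S=2\hat\beta\,\D\mathsf V .
\]
On $\hat{\mathcal S}$ we have $\D\mathsf U=E+O(1/K)$. We argue as in the classical harmonic mean bound for effective coefficients. The energy identity for $\mathsf v$ gives
\[
\iint(1+\hat\beta)|\D\mathsf v|^2\le X:=-\iint\hat\beta\,\D\mathsf U:\D\mathsf v .
\]
By the Cauchy--Schwarz inequality, $X\le\iint\hat\beta^2(1+\hat\beta)^{-1}|\D\mathsf U|^2$. Consequently,
\begin{equation}\label{stress}
\frac12\iint\mathbb S:\D\mathsf U\ge\iint\frac{\hat\beta}{1+\hat\beta}|\D\mathsf U|^2\ge c\hat a,\qquad\iint\big(|\mathbb S|+|\mathbb S|^2\big)\le C\hat a\le C .
\end{equation}
The kernel of $e^{t\Delta}\mathbb P\dv$ has $L^2$ norm $C/t$, and its gradient is $O((|x|+\sqrt t)^{-4})$. Since $\mathsf u$ is a third order derivative of a test function, we infer that
\begin{equation}\label{far}
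\|\mathsf V(t)\|_2\le\frac C{1+t},\qquad|\nabla\mathsf V|\le\frac C{(|x|+\sqrt t)^4}\quad\text{for }|x|+\sqrt t\ge4 .
\end{equation}

\textbf{Step 2. The dipole produced by $\mathsf V$}. Let $\hat\Theta(x,t)=m^{-1}\ell^2\Theta_k(\ell x,\ell^2t)$ and $\hat{\mathbf J}=\int_0^\infty\!\int\mathsf V\hat\Theta\,dx\,dt$. The field $\mathsf U$ contributes
\[
\int_0^\infty\!\!\int(e^{2t\Delta}\mathsf u)\,\hat\Theta(0)\,dx\,dt=\frac12\int\nabla^\perp\psi\;\hat\Theta(0)\,dx=\mathbf0,
\]
as the supports are disjoint. For $\mathsf v$ we use the identity $\int_\tau^\infty e^{(2t-\tau)\Delta}dt=\frac12(-\Delta)^{-1}e^{\tau\Delta}$ and obtain
\[
\hat{\mathbf J}\cdot\eb=-\frac12\iint\mathbb S:(\mathcal K^\eb*\hat\Theta)\,dx\,d\tau .
\]
On $\hat{\mathcal S}$, the function $\mathcal K^\eb*\hat\Theta$ is bounded for unit vectors $\eb$, and the cold ring contributes $O(K^{-12})$ to it. Hence $\mathcal K^{\eb_1}*\hat\Theta=E+O(1/K)=\D\mathsf U+O(1/K)$ there. By \eqref{stress}, $c\hat a\le|\hat{\mathbf J}|\le C\hat a$.

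Put $\mathbf V_k(x,t)=\epsilon\ell^{-1}\mathsf V(x/\ell,t/\ell^2)$ and $\mathbf J_k=K^8\hat{\mathbf J}$. Then $ca_k\le|\mathbf J_k|\le Ca_k$, and by \eqref{mk},
\begin{equation}\label{main}
\int_0^\infty\!\!\int_{\R^2}\mathbf V_k\Theta_k\,dx\,dt=m\epsilon\ell\,\hat{\mathbf J}=s_{k-1}^3\mathbf J_k .
\end{equation}

\textbf{Step 3. Comparison with $\ub$}. Let $\Psi$ be the stream function of $\mathbf V_k$ that decays at infinity. Let $\chi\in C_c^\infty(B_{2r_1})$ equal one on $B_{r_1}$. We apply \eqref{comp} to $\mathbf V=\mathbf U_k+\nabla^\perp(\chi\Psi)$. The residual $\mathcal R$ has three parts.

The part $\fa_\theta(\mathbf U_k,\cdot)$ is $O(\epsilon^2)$, as before.

The second part consists of the terms in which $\chi$ is differentiated, including the pressure term. They are supported in $\{r_1\le|x|\le2r_1\}$. Let $\mathbb S_k=\epsilon\ell^{-2}\mathbb S(x/\ell,t/\ell^2)$. The Duhamel formula shows that, on this annulus, $\Psi$, $\partial_t\Psi$, the pressure and their spatial derivatives are bounded by $C(\ell^2+\|\mathbb S_k(t)\|_1)$. By \eqref{stress}, this bound is $O(\ell)$ in $L^2(0,T_k)$.

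The third part is $-\dv(2\beta(\theta)1_{\mathcal S_k^c}\chi\,\D\mathbf V_k)$. By hypothesis, the stress in it vanishes in $\mathcal N_k$, so it is supported where $|x|+\sqrt t\ge K^{11}\ell$. By \eqref{far}, this part has norm at most $C\epsilon K^{-22}$.

Moreover $\|\ub(0)-\mathbf V(0)\|_2\le C\epsilon_{k+1}\le Ce^{-2k}\epsilon$, and $\|\mathbf V\|_{L^4_{t,x}}^2\le C\epsilon^2$ by the energy estimate for $\mathsf V$. Therefore
\[
\sup_{t\le T_k}\|\ub-\mathbf U_k-\mathbf V_k\|_{L^2(B_{r_1})}\le C\epsilon K^{-22}.
\]

We insert this into \eqref{dk}. By \eqref{Theta2}, the error contributes at most $C\epsilon K^{-22}mL=CK^{-2}s_{k-1}^3$. By \eqref{Uk}, $\mathbf U_k$ contributes at most
\[
CmT_k\epsilon_{k-1}/\ell_{k-1}=C\epsilon_{k-1}m\epsilon\ell=o(s_{k-1}^3).
\]
In \eqref{main}, the times $t>T_k$ contribute at most
\[
C\int_{T_k}^\infty\epsilon\ell^2t^{-1}\,mt^{-1/2}\,dt=C\epsilon^2m\ell=o(s_{k-1}^3),
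\]
and the region $t\le T_k$, $|x|\ge\ell_{k-1}$ is negligible. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\textbf{Step 1. A shooting argument}. By Lemmas \ref{sens} and \ref{amp}, there are constants $c_1,c_2>0$, independent of $\Lambda$, such that
\begin{equation}\label{rec}
\begin{gathered}
|x_n-\mu|\le\delta,\\
c_1x_{k+1}^{4/3}-\delta\le x_k\le c_2x_{k+1}^{4/3}+\delta\qquad\text{if }k_0\le k<n\text{ and }x_{k+1}\le\Lambda .
\end{gathered}
\end{equation}
Here $\delta\to0$ as $k_0\to\infty$, for fixed $\Lambda$. Choose $\Lambda\ge1$ and $\xi\in(0,1)$ with $c_1\Lambda^{4/3}\ge2\Lambda$ and $c_2\xi^{4/3}\le\xi/2$. Then fix $k_0$ so large that all the above estimates hold, $T_{k_0}\le T$ and $\delta\le\xi/2$.

Fix $n$. By Theorem \ref{T1}(i), each $x_k$ is a continuous function of $\mu$. For $\mu=0$, \eqref{rec} and downward induction give $x_k\le\xi$ for all $k$. For $\mu=\Lambda+1$ we have $x_n\ge\Lambda$. Hence $\max_kx_k=\Lambda$ for some $\mu$. This maximum must be attained at $k=k_0$, since $x_{k+1}=\Lambda$ would imply $x_k\ge2\Lambda-\delta>\Lambda$.

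Consequently, for every $X\in[\xi,\Lambda]$ and every $n>k_0$, there is a value of $\mu$ for which $x_{k_0}=X$. Call the corresponding solution $(\ub^n,\theta^n)$.

\textbf{Step 2. Passage to the limit $n\to\infty$}. The initial data converge in $L^2$ to $(\ub_0,\theta_0)$, which does not depend on $X$. The solutions are bounded in the energy class. The time derivatives of $\theta^n$ and of $\fm(\ub^n,\cdot)$ are bounded in $L^2(0,T;H^{-1})$ and $L^{4/3}(0,T;\BZ')$, respectively. Since
\[
\|\vb_f\|_2^2\le\|\fm(\vb,\cdot)\|_{\BZ'}\|\vb\|_\BZ,\qquad\vb\in\BZ,
\]
the time translates of $\ub^n_f$ are equicontinuous in $L^2_{t,x}$. By the compactness criteria of \cite{Sim}, along a subsequence,
\begin{gather*}
\ub^n\rightharpoonup\ub\ \text{ in }L^2(0,T;\BZ),\qquad\ub_f^n\to\ub_f\ \text{ in }L^2(0,T;L^4(\Omega_f)),\\
\theta^n\rightharpoonup\theta\ \text{ in }L^2(0,T;H^1_0),\qquad\theta^n\to\theta\ \text{ in }L^2(0,T;H^{3/4}).
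\end{gather*}
The last convergence includes that of the traces on $\Gamma_i$. We can therefore pass to the limit in every term of Definition \ref{def}, and $(\ub,\theta)$ is a weak solution with data $(\ub_0,\theta_0)$. As shown in Section 4, it satisfies \eqref{EI} with equality.

Finally, $\Theta_{k_0}$ is a fixed function, so the limit satisfies
\[
\Big|\int_0^{T_{k_0}}\!\!\int_{B_{\ell_{k_0-1}}}\ub\,\Theta_{k_0}\,dx\,dt\Big|=Xs_{k_0-1}^3 .
\]
Different values of $X\in[\xi,\Lambda]$ therefore give different weak solutions. \qed

\end{document}
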